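\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ER}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\PK}{\mbox{\sc pk}}
\newcommand{\PD}{\mbox{\sc pd}}
\newcommand{\giv}{\,|\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title{Poisson-Kingman Fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The jumps of a subordinator up to time $s$, conditioned to have sum $1$, generate an exchangeable random partition. If the L\'evy density $\rho$ is such that $x\rho(x)$ is log-convex, these partitions are shown to be the states at times $s>0$ of a single Markov process, in which blocks split in two independently of each other. The hypothesis holds for every stable index $0<\alpha<1$, which answers a question of Pitman. It follows that every Gibbs partition of index $0\le\alpha<1$ with infinitely many blocks and proper frequencies is obtained by stopping one fragmentation process, depending only on $\alpha$, at an independent time. A related argument shows that for $-1\le\alpha<1$ the Gibbs partitions of a finite set into $1,2,\ldots,n$ blocks can be generated by successive splits.
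\end{abstract}

\noindent{\bf Keywords.} exchangeable; fragmentation; Gibbs partition; stable subordinator; log-convex

\section{Introduction}

This paper concerns the way Poisson-Kingman partitions fit together as the conditioning varies. Pitman \cite[Theorem 8]{pk} identified the exchangeable Gibbs partitions with infinitely many blocks and proper frequencies as mixtures over a one-parameter family: Ewens partitions for index $\alpha=0$, and partitions derived from a conditioned stable subordinator for $0<\alpha<1$. The proof appeared in Gnedin and Pitman \cite{gp}. For $\alpha=\hf$ the members of this family are the successive states of the fragmentation process of Aldous and Pitman \cite{ap}. Pitman asked in \cite[Section 8]{pk} whether a refining process of this kind exists for other indices. It is shown here that it always does, and that its blocks can be made to evolve independently.

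Miermont and Schweinsberg \cite{ms} proved that for $\alpha\ne\hf$ such a process cannot be a self-similar fragmentation in the sense of Bertoin \cite{bertoin}. The processes built here are allowed to be inhomogeneous in time. Fragmentation operators which act on Poisson-Dirichlet laws, or which carry one stable Poisson-Kingman mixture to another, are studied in \cite{bg,dgm,james,hjl}. For $0<\alpha<1$ they do not provide a process whose states are the conditioned laws. For $\alpha=0$, refining processes with Ewens marginals were given in \cite{bp,ewens}. These two are not Markovian on unordered partitions; see \cite{james} for a Markovian process with Poisson-Dirichlet marginals.

Section \ref{secpre} fixes notation and collects some facts about subordinators. Section \ref{secmain} constructs the fragmentation for every L\'evy density $\rho$ with $x\rho(x)$ log-convex (Theorem \ref{main}). Section \ref{secex} deduces the strengthened form of Pitman's theorem, evaluates the splitting rates for $\alpha=0$ and $\alpha=\hf$, and shows that log-convexity cannot be relaxed to convexity. Section \ref{secfin} treats the corresponding problem for partitions of a finite set with a given number of blocks, raised in \cite{csp,bp,gms}. Among the exchangeable Gibbs weights, a positive answer was known for $\alpha=-1$ and $\alpha=\hf$ (see Berestycki and Pitman \cite{bp}) and for $\alpha=0$ (Goldschmidt, Martin and Span\`o \cite{gms}). Theorem \ref{finite} gives it for all $-1\le\alpha<1$. The answer is negative when $-\alpha$ is large \cite{gms}, and the exact range below $-1$ is not determined here.

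\section{Preliminaries}
\label{secpre}

Let $(T_s,s\ge0)$ be a subordinator with no drift and L\'evy density $\rho$, and let $f_s$ be the density of $T_s$, taken to be $0$ on $(-\infty,0]$. In the notation of \cite{pk}, $\PK(s\rho\giv1)$ is the law of the ranked jumps up to time $s$ given $T_s=1$. A $\PK(s\rho\giv 1)$ partition is an exchangeable partition $\Pi$ of $\IN$ whose ranked block frequencies have this law. The frequency of a block will be called its \emph{mass}, and $\Pi_n$ is the restriction of $\Pi$ to $[n]:=\{1,\ldots,n\}$.

Let $E_n$ be the set of pairs $\xi=(\pi,x)$, where $\pi$ is a partition of $[n]$ and $x=(x_A,A\in\pi)$ with $0<x_A<1$. Put $|x|:=\sum_Ax_A$. By \cite[Lemma 5]{pk}, for a $\PK(s\rho\giv1)$ partition the joint law of $\Pi_n$ and the masses of the blocks which meet $[n]$ is
\begin{equation}\label{mu}
\mu_s(\pi,dx)=\frac{f_s(1-|x|)}{f_s(1)}\prod_{A\in\pi}s\,\rho(x_A)\,x_A^{\#A}\,dx_A .
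\end{equation}
In particular, with $q(x):=x\rho(x)$, the mass $M$ of the block containing any given integer has the \emph{structural distribution}
\begin{equation}\label{struc}
\PR(M\in dm)=s\,q(m)\,\frac{f_s(1-m)}{f_s(1)}\,dm\qquad(0<m<1).
\end{equation}
The following is in force until the end of Section \ref{secmain}.

\medskip\noindent
{\bf Log-convexity assumption.} {\em The function $q$ is strictly positive, and $\log q$ is convex on $(0,\infty)$.}
\medskip

Since $q$ is convex and $\int_1^\infty q(x)\,dx/x<\infty$, the function $q$ is decreasing. Let $Q(x):=\int_0^xq(y)\,dy<\infty$. Then $xq(x)\le Q(x)$ and $\int_0^1y|q'(y)|\,dy\le Q(1)$. By convexity, for $x\le1$ the Lipschitz constant of $q$ on $[x,\infty)$ is at most $2q(x/2)/x\le4Q(1)/x^2$. The essential consequence of the assumption is that
\begin{equation}\label{R}
R(m,z):=\frac{q(m-z)}{q(m)}\ \ \mbox{is at least $1$, and non-increasing in $m>z$.}
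\end{equation}
The symbol $*$ denotes convolution on $(0,\infty)$. All bounds below are uniform for $s$ in compact subsets of $(0,\infty)$.

\begin{lemma}\label{dens}
The density $f_s(t)$ exists, is strictly positive and jointly continuous for $s,t>0$, and satisfies
\begin{equation}\label{conv}
t f_s(t)=s\,(q*f_s)(t).
\end{equation}
The function $tf_s(t)$ is bounded for $t\le1$. For $s,t>0$,
\begin{equation}\label{kolm}
\partial_sf_s(t)=\int_0^\infty[f_s(t-z)-f_s(t)]\,\rho(z)\,dz,
\end{equation}
where the integral is absolutely convergent and jointly continuous.
\end{lemma}

\begin{proof}
Differentiation of the Laplace transform gives
\[
t\,\PR(T_s\in dt)=s\,\ER[q(t-T_s);T_s<t]\,dt .
\]
There is no atom at $0$, because $\rho$ has infinite mass. So there is a density satisfying \eqref{conv}, and it is positive because $\PR(T_s<t)>0$.

If $q(0+)=\infty$, then for every $K$ we have $\rho(x)\ge K/x$ near $0$. The characteristic function of $T_s$ therefore decays faster than any power, and $f_s$ and $f_s'$ are bounded and jointly continuous. If $q(0+)<\infty$, the last display shows that $tf_s(t)$ is jointly continuous and at most $sq(0+)$. Moreover $q*f_s$ is locally Lipschitz on $(0,\infty)$. To see this, split $\int q(y)f_s(t-y)\,dy$ at $y=t/2$: on one part $q$ has bounded variation and $f_s$ is bounded, and on the other $q$ is Lipschitz and $f_s$ is integrable.

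In either case $f_s$ is locally Lipschitz on $(0,\infty)$, so the integral in \eqref{kolm} is absolutely convergent and jointly continuous. Hence the forward equation \eqref{kolm}, which always holds in the sense of distributions, holds pointwise.
\end{proof}

\section{The fragmentation process}
\label{secmain}

For $s>0$ and $M$ as in \eqref{struc}, write $\ER_b$ for expectation given $M>b$. Consider the linear equation
\begin{equation}\label{volt}
\phi(b)=\frac{q(b)}{1-b}\,\ER_b\left[h(b)-h(M)+s\int_0^b\phi(z)\{R(b,z)-R(M,z)\}\,dz\right]
\quad(0<b<1).
\end{equation}
If $h$ is non-increasing, then by \eqref{R} both the free term and the kernel are non-negative. So iteration starting from $0$ increases to the least non-negative solution, which is measurable in $(s,b)$. Let $\phi_s$ be this solution for $h(m)=1/m$.

\begin{theorem}\label{main}
Suppose that $x\rho(x)$ is log-convex. There is an exchangeable process $(\Pi(s),s>0)$ of partitions of $\IN$ with the following properties.
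\begin{itemize}
\item[\rm(i)] For each $s$, $\Pi(s)$ is a $\PK(s\rho\giv1)$ partition.
\item[\rm(ii)] For each $n$, the path $s\mapsto\Pi_n(s)$ is a right-continuous step function, each of whose jumps splits one block in two.
\item[\rm(iii)] For $s<t$, given $(\Pi(u),u\le s)$, the restrictions of $\Pi(t)$ to the blocks of $\Pi(s)$ are independent. Each is an exchangeable partition whose law depends only on $s$, $t$ and the mass of the block.
\end{itemize}
At time $s$ a block of mass $m$ is cut into pieces of masses $z$ and $m-z$ at rate
\begin{equation}\label{rate}
\phi_s(z)\,\frac{q(m-z)}{\rho(m)}\,dz\qquad(0<z<m),
\end{equation}
in the sense that, from any time $a>0$ on, the process is the limit in finite-dimensional distributions as $\eps\to0$ of the process which makes only the cuts with $z>\eps$.
\end{theorem}

With time reversed, rates of the form \eqref{rate} correspond to merging masses $x$ and $y$ at rate $xg(y)+yg(x)$, where $g=\phi_s/(s\rho)$. That such collision kernels lead to Gibbs distributions in finite systems goes back to Lushnikov \cite{lush}; see \cite{bp}. The task here is to produce the prescribed laws with a function $g$ that is non-negative. The use of log-convexity for this purpose is in the spirit of Kaluza's theorem on renewal sequences \cite{kaluza}.

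\subsection{The splitting rates}

Let $\phi_{s,j}$ be the least non-negative solution of \eqref{volt} for $h_j(m):=\min(1/m,j)$. For $b<m$ the difference $h_j(b)-h_j(m)$ increases to $1/b-1/m$. Hence $\phi_{s,j}\uparrow\phi_s$ as $j\to\infty$.

\begin{lemma}\label{rates}
The function $\phi_s$ is bounded on compact subsets of $(0,1)$, and $\int_0^1z\phi_s(z)\,dz<\infty$, both locally uniformly in $s$. It is the only solution of \eqref{volt} for $h(m)=1/m$ with $z\phi(z)$ integrable. The function $\phi=\phi_{s,j}$ is integrable on $(0,1)$, and
\begin{equation}\label{bal}
(1-m)\phi(m)-s\,(\phi*q)(m)=(h_j(m)-\lambda)\,q(m)\qquad(0<m<1),
\end{equation}
where $\lambda:=\ER\,h_j(M)$.
\end{lemma}

\begin{proof}
Fix $b_1<1$, put $c:=s/(1-b_1)$, and let
\[
\KK\psi(b):=\int_0^b\psi(z)[q(b-z)-q(b)]\,dz .
\]
On $(0,b_1]$ the kernel of \eqref{volt} is dominated by that of $c\KK$, because $R\ge1$. For $h(m)=1/m$ the free term is at most $\rho$, because $M<1$. So the iterates $\psi_i\uparrow\phi_s$ satisfy $\psi_{i+1}\le\rho+c\KK\psi_i$. For $t>0$,
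\[
\int_z^{z+t}b\,[q(b-z)-q(b)]\,db=zQ(t)+\int_0^tyq(y)\,dy-\int_z^{z+t}yq(y)\,dy\le2zQ(t).
\]
Integration against $\theta e^{-\theta t}dt$ shows that, for the norm $\int_0^{b_1}ze^{-\theta z}|\psi(z)|\,dz$, the operator $c\KK$ has norm at most $2c\int_0^\infty e^{-\theta y}q(y)\,dy$. This is below $\hf$ for large $\theta$. Hence $I:=\int_0^{b_1}z\phi_s(z)\,dz<\infty$, and the uniqueness assertion follows too. Next, splitting the integral at $z=(1-\eta)b$, where $0<\eta\le\hf$, gives
\begin{equation}\label{ptw}
b^2\,\KK\psi_i(b)\le4Q(1)\eta^{-2}I+4Q(\eta)\sup_{z\le b_1}z^2\psi_i(z)\qquad(b\le b_1).
\end{equation}
Choose $\eta$ with $4cQ(\eta)\le\hf$. Since $b^2\rho(b)\le Q(1)$, induction on $i$ shows that $b^2\phi_s(b)$ and $b^2\KK\phi_s(b)$ are bounded on $(0,b_1]$.

Now let $h=h_j$, $\phi=\phi_{s,j}$ and $f=f_s$. The free term is at most $jq/(1-b_1)$, and $\KK\psi\le q*\psi$ for $\psi\ge0$. So the same contraction argument, with weight $e^{-\theta z}$, shows that $\phi$ is integrable on $(0,b_1]$. Put
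\[
H_b(m):=h(m)+s\int_0^b\phi(z)R(m,z)\,dz\quad(b\le m\le1),\qquad\Lambda(b):=\ER_b\,H_b(M).
\]
Then \eqref{volt} is exactly \eqref{bal} with $\Lambda(m)$ in place of $\lambda$. Let $w(m):=q(m)f(1-m)$ and $W(b):=\int_b^1w$. By Fubini's theorem and \eqref{conv},
\[
W(b)\Lambda(b)=\int_b^1hw+\int_0^b[(1-m)\phi(m)-s(\phi*q)(m)]f(1-m)\,dm
=\int_0^1hw-\int_0^b\Lambda w .
\]
Differentiating gives $W\Lambda'=0$. So $\Lambda$ is constant, and letting $b\to0$ identifies the constant as $\lambda$. This proves \eqref{bal}.

It remains to control $\phi$ near $1$. Each $H_b$ is non-increasing by \eqref{R}, and has average $\lambda$. So $H_b(1)\le\lambda\le H_{1/2}(\hf)$, and for $b>\hf$
\[
s\int_{1/2}^b\phi(z)\,dz\le H_b(1)-H_{1/2}(1)\le H_{1/2}(\hf)-H_{1/2}(1)\le1+\frac{s\,\KK\phi_s(\hf)}{q(\hf)} .
\]
Let $b\to1$, and then $j\to\infty$.
\end{proof}

\subsection{The forward equation}

A cut acts on $\xi=(\pi,x)\in E_n$ as follows. When the mass $m=x_A$ is cut into $z$ and $y:=m-z$, each element of $A$ goes independently to the first piece with probability $z/m$, and otherwise to the second. A piece which receives no element is discarded. Let $\xi^B$ be the result when $B\subseteq A$ goes to the first piece, and define
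\begin{align*}
\Delta_AF(\xi,z)&:=\sum_{B\subseteq A}(z/m)^{\#B}(y/m)^{\#A-\#B}\,[F(\xi^B)-F(\xi)],\\
L^\psi F(\xi)&:=\sum_{A\in\pi}\int_0^{x_A}\psi(z)\,\frac{q(x_A-z)}{\rho(x_A)}\,\Delta_AF(\xi,z)\,dz .
\end{align*}
Let $\FF_\delta$ be the space of functions on $E_n$ which are Lipschitz in $x$ for each $\pi$, and vanish when $\min_Ax_A\le\delta$. Let $\|F\|$ be the largest of these Lipschitz constants for the $\ell^1$ distance, so that $\sup|F|\le\|F\|$. Constants $C$ may depend on $\rho$, $n$, $\delta$ and a compact interval of times.

For $F\in\FF_\delta$ the difference $\Delta_AF$ vanishes unless all masses exceed $\delta$. In that case the first piece receives an element with probability at most $nz/\delta$, and the second with probability at most $ny/\delta$. Hence
\begin{equation}\label{delta}
|\Delta_AF(\xi,z)|\le C\|F\|\min(z,y).
\end{equation}
For $\psi\ge0$, formula \eqref{struc} and Lemma \ref{dens} give
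\[
\int\sum_{A}\frac{(\psi*q)(x_A)}{\rho(x_A)}\,d\mu_s\le n\,\ER\,\frac{(\psi*q)(M)}{\rho(M)}
\le n\int_0^1\psi(z)\frac{(1-z)f_s(1-z)}{f_s(1)}\,dz\le C\int_0^1\psi .
\]
Applying this to $z\psi(z)$ and to $\psi$, and writing $\mu_sF:=\int F\,d\mu_s$, we obtain
\begin{equation}\label{Lbound}
\mu_s|L^\psi F|\le C\min\left\{\|F\|\int_0^1z\psi(z)\,dz,\ \ \sup|F|\int_0^1\psi(z)\,dz\right\}.
\end{equation}

\begin{lemma}\label{forward}
For $F\in\FF_\delta$ the function $s\mapsto\mu_sF$ is continuously differentiable, with derivative $\mu_sL^{\phi_s}F$.
\end{lemma}

\begin{proof}
Take first $\phi=\phi_{s,j}$, $h=h_j$ and $f=f_s$. As $\phi$ is integrable, the mean total rate of cuts under $\mu_s$ is finite. So $\mu_sL^\phi F=\mu_s(\Gamma F)$, where $\Gamma(\pi,x)$ is the rate of flow into $(\pi,x)$ minus the rate of flow out, relative to $\mu_s$. The block being cut contributes $s\rho(m)m^{\#A}$ to \eqref{mu}. Multiplied by the rate of the cut and the probability of $B$, this becomes $s\,\phi(z)q(y)z^{\#B}y^{\#A-\#B}$. With $r:=1-|x|$, the flow into $(\pi,x)$ therefore consists of the following terms for each $A\in\pi$:
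\begin{itemize}
\item $x_A(\phi*f)(r)/f(r)$, if $A$ is the second piece and the first is discarded;
\item $\dfrac{\phi(x_A)}{\rho(x_A)}\,\dfrac{(q*f)(r)}{f(r)}=\dfrac{\phi(x_A)\,r}{s\rho(x_A)}$, if $A$ is the first piece and the second is discarded;
\item $\dfrac{\phi(x_A)\,x_{A'}}{s\rho(x_A)}$, if $A$ is the first piece and another block $A'\in\pi$ is the second.
\end{itemize}
The flow out is $\sum_A(\phi*q)(x_A)/\rho(x_A)$. Since $r+\sum_{A'\ne A}x_{A'}=1-x_A$,
\[
\Gamma=\sum_A\frac{(1-x_A)\phi(x_A)-s(\phi*q)(x_A)}{s\rho(x_A)}+\frac{(1-r)(\phi*f)(r)}{f(r)} .
\]
Write $1-r=(1-z)-(r-z)$ inside the last convolution. Then \eqref{conv} and \eqref{bal} give $(1-r)(\phi*f)(r)=((hq)*f)(r)-\lambda rf(r)/s$. Apply \eqref{bal} also to the sum, and note that $\lambda/s=((hq)*f)(1)/f(1)$. The result is
\begin{equation}\label{Gamma}
\Gamma=\frac1s\sum_Ax_Ah(x_A)+\frac{((hq)*f)(r)}{f(r)}-\frac{((hq)*f)(1)}{f(1)} .
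\end{equation}

By linearity it may be supposed that $F$ is carried by a single $\pi$, with $k$ blocks. Let $G$ be the density of the image of $F(\pi,x)\prod_A\rho(x_A)x_A^{\#A}dx_A$ under $x\mapsto|x|$. This function is bounded and Lipschitz on $(-\infty,1)$, and
\begin{equation}\label{muG}
\mu_sF=s^k\,\ER\,G(1-T_s)/f_s(1).
\end{equation}
For $j>1/\delta$ the sum in \eqref{Gamma} equals $k$ wherever $F\ne0$. Adding and subtracting the finite quantity $\int_0^\infty h_jq$ gives
\begin{align*}
\mu_sL^{\phi_{s,j}}F={}&\left(\frac ks-\int_0^\infty\frac{f(1-z)-f(1)}{f(1)}\,h_j(z)q(z)\,dz\right)\mu_sF\\
&+\frac{s^k}{f(1)}\int_0^\infty\ER[G(1-T_s-z)-G(1-T_s)]\,h_j(z)q(z)\,dz .
\end{align*}
Let $j\to\infty$, so that $h_jq\uparrow\rho$. The left side tends to $\mu_sL^{\phi_s}F$ by \eqref{Lbound}. The right side tends to the derivative of \eqref{muG}, by \eqref{kolm} and the formula for the generator of a subordinator on bounded Lipschitz functions. That derivative is continuous in $s$.
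\end{proof}

\subsection{Construction}

For $0<\eps<\gamma<1$, let $L^{\eps,\gamma}_s$ be $L^\psi$ for $\psi=\phi_s1_{(\eps,\gamma]}$. By Lemma \ref{rates} these operators generate a jump process on $E_n$ with bounded rates. Let $P^{\eps,\gamma}_{s,t}$ be its transition operators.

\begin{lemma}\label{lip}
Each $L_s^{\eps,\gamma}$ is a bounded operator on $\FF_\delta$, and $\|P^{\eps,\gamma}_{s,t}F\|\le C_\gamma\|F\|$ for $F\in\FF_\delta$, where $C_\gamma$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Write $L_s^{\eps,\gamma}=L_s^0+J_s$, where $L_s^0$ collects the terms with $z<\delta/4$ and $B=\emptyset$. Both $L^0_sF$ and $J_sF$ vanish when $\min_Ax_A\le\delta$, so their Lipschitz constants may be estimated on the region where all masses exceed $\delta/2$.

On that region, for $z<\delta/4$, the function $q(m-z)/\rho(m)$ is bounded and Lipschitz in $m$, and each term with $B\ne\emptyset$ carries a factor $z$. Such terms contribute at most $C\|F\|\int z\phi_s(z)\,dz$ to $\|J_sF\|$. For $\delta/4\le z\le\gamma$ the function $\phi_s$ is bounded. By \eqref{delta}, and because $yq(y)\to0$ as $y\to0$, the function $q(y)\Delta_AF(\xi,z)1(m>z)/\rho(m)$ is absolutely continuous in each mass, with derivatives bounded by $C\|F\|(q(y)+y|q'(y)|)$. This bound is integrable over $0<y<1$. Thus $\|J_sF\|\le C_\gamma\|F\|$.

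Under $L_s^0$ each mass jumps from $m$ to $m-z$ at rate $\psi(z)r_A(m,z)\,dz$, where $z<\delta/4$ and $r_A(m,z):=(1-z/m)^{\#A}q(m-z)/\rho(m)$. Multiply $r_A$ by a Lipschitz function of $m$ which is $0$ below $\delta/2$ and $1$ above $\delta$. This does not change $L^0_s$ on $\FF_\delta$, and it makes $r_A$ bounded and Lipschitz in $m$, uniformly in $z$. In particular $L_s^0$ is bounded on $\FF_\delta$, with a bound depending on $\eps$. Couple two copies of this process, at $m$ and $m'$, so that they jump together at the smaller of their two rates. Their mean distance grows at rate at most
\[
\int_0^{\delta/4}z\phi_s(z)\,|r_A(m,z)-r_A(m',z)|\,dz\le C|m-m'| .
\]
By Gronwall's inequality the transition operators of $L^0$ have norm at most $e^{C(t-s)}$ on $\FF_\delta$. The conclusion follows by expanding $P^{\eps,\gamma}_{s,t}$ in the perturbation series in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
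If $\psi\ge0$ vanishes outside $(0,\delta/4)$, then \eqref{delta} gives $\sup|L^\psi F|\le C\|F\|\int z\psi(z)\,dz$ for $F\in\FF_\delta$. So by Duhamel's formula and Lemma \ref{lip}, for $\eps'<\eps<\delta/4$,
\[
\sup|P^{\eps,\gamma}_{s,t}F-P^{\eps',\gamma}_{s,t}F|\le C_\gamma\|F\|\int_s^t\!\int_0^\eps z\phi_u(z)\,dz\,du,
\]
which tends to $0$ with $\eps$. Masses never increase, so the kernel $P^{\eps,\gamma}_{s,t}(\xi,\cdot)$ is the same for all $\gamma\ge\max_Ax_A$. Call it $P^\eps_{s,t}(\xi,\cdot)$. It follows that $P^\eps_{s,t}(\xi,\cdot)$ converges vaguely to a sub-probability kernel $P_{s,t}(\xi,\cdot)$. Moreover, if $F$ is continuous with compact support, then $P_{s,t}F$ is continuous and $P^\eps_{s,t}F\to P_{s,t}F$ locally uniformly.

For $F\in\FF_\delta$ the functions $F_u:=P^{\eps,\gamma}_{u,t}F$ satisfy $F_u=F+\int_u^tL^{\eps,\gamma}_vF_v\,dv$, with an integrand bounded in $\FF_\delta$. Lemma \ref{forward} and Fubini's theorem give
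\[
\mu_tF-\mu_sF_s=\int_s^t\mu_u(L^{\phi_u}-L^{\eps,\gamma}_u)F_u\,du .
\]
By \eqref{Lbound} and Lemma \ref{lip}, the right side is bounded in absolute value by
\[
C_\gamma\|F\|\int_s^t\!\int_0^\eps z\phi_u(z)\,dz\,du+C\sup|F|\int_s^t\!\int_\gamma^1\phi_u(z)\,dz\,du .
\]
Let $\eps\to0$ and then $\gamma\to1$. Since $\mu_s(\max_Ax_A>\gamma)\to0$, this yields
\begin{equation}\label{entr}
\mu_sP_{s,t}=\mu_t .
\end{equation}
In particular, for $\mu_s$ almost every $\xi$ the measure $P_{s,t}(\xi,\cdot)$ is a probability, and is the weak limit of $P^\eps_{s,t}(\xi,\cdot)$.

Start at time $a>0$ from a $\PK(a\rho\giv1)$ partition of $\IN$, and cut its blocks independently at the rates \eqref{rate} restricted to $z>\eps$. This makes only finitely many cuts in bounded time. The resulting processes $Z_n^\eps$ in $E_n$ are exchangeable, refining, and consistent as $n$ varies. By the locally uniform convergence above, and induction on the number of times, their finite-dimensional distributions converge vaguely to those defined by $\mu_a$ and the $P_{s,t}$. By \eqref{entr} the limits are probability measures, so the convergence is weak, and they do not depend on $a$. Kolmogorov's theorem now provides Markov processes $(Z_n(s),s>0)$ with marginals $\mu_s$ and transition kernels $P_{s,t}$, which are again exchangeable, refining and consistent. By \eqref{mu}, for each $s$ they record the restrictions and the block masses of a $\PK(s\rho\giv1)$ partition $\Pi(s)$. This proves (i).

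The mean number of blocks of $\Pi_n(s)$ is continuous in $s$, by \eqref{mu} and Scheff\'e's lemma. So taking right limits along the rationals gives a version with right-continuous refining paths. While all masses lie in $(\delta,\gamma)$, the number of blocks of $Z^\eps_n$ increases by unit steps, at a rate at most $n\sum_A\int_0^{x_A}z\phi_u(z)R(x_A,z)\,dz\le C_\gamma$. Consider the event that all masses lie in $(\delta,\gamma)$ at times $a$ and $b$, and that at least two blocks are gained in a given subinterval of $[a,b]$ of length $\eta$. It has probability at most $C_\gamma^2\eta^2$ for $Z_n^\eps$, hence also for $Z_n$, since it is open. Sum over a subdivision of $[a,b]$, let $\eta\to0$, and then let $\delta\to0$ and $\gamma\to1$. This proves (ii).

For $N\ge n$, restriction to $[n]$ carries $P^\eps_{s,t}(Z_N(s),\cdot)$ to $P^\eps_{s,t}(Z_n(s),\cdot)$. The same is almost surely true of the weak limits. Letting $N\to\infty$ shows that $P_{s,t}(Z_n(s),\cdot)$ is the conditional law of $Z_n(t)$ given $(\Pi(u),u\le s)$. Finally, $P^\eps_{s,t}((\pi,x),\cdot)$ is a product over $A\in\pi$ of exchangeable laws which depend, apart from relabelling, only on $s$, $t$, $\#A$ and $x_A$. This property passes to the limit, which proves (iii).
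\end{proof}

\section{Examples}
\label{secex}

\subsection{Gibbs partitions}

Let
\[
\rho_0(x):=x^{-1}e^{-x},\qquad\rho_\alpha(x):=\frac{\alpha\,x^{-\alpha-1}}{\Gamma(1-\alpha)}\quad(0<\alpha<1).
\]
Each $x\rho_\alpha(x)$ is log-convex. Let $\Pi^\alpha$ be the process of Theorem \ref{main} for $\rho=\rho_\alpha$. Then $\Pi^0(s)$ is a $\PD(s)$ partition, that is an Ewens partition with parameter $s$. For $0<\alpha<1$, scaling shows that $\Pi^\alpha(s)$ is a $\PK(\rho_\alpha\giv s^{-1/\alpha})$ partition \cite[Section 5]{pk}. So $\Pi^\alpha$ is a process of the kind asked for in \cite[Section 8]{pk}.

An exchangeable partition of $\IN$ is \emph{Gibbs} if $\PR(\Pi_n=\pi)=c_{n,\#\pi}\prod_{A\in\pi}w_{\#A}$ for some $c_{n,k}$ and some positive weights $w_m$. According to \cite[Theorem 8]{pk} and \cite{gp}, an exchangeable partition with infinitely many blocks and proper frequencies (frequencies with sum $1$) is Gibbs if and only if it is a mixture over $s>0$ of $\PK(s\rho_\alpha\giv1)$ partitions, for one $\alpha\in[0,1)$. This representation can now be made pathwise.

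\begin{corollary}\label{gibbs}
{\rm(i)} An exchangeable partition of $\IN$ with infinitely many blocks and proper frequencies is Gibbs if and only if it is distributed as $\Pi^\alpha(\sigma)$, for some $0\le\alpha<1$ and some random time $\sigma\in(0,\infty)$ independent of $\Pi^\alpha$.

{\rm(ii)} Let $c_n:=n^\alpha$ if $\alpha>0$, and $c_n:=\log n$ if $\alpha=0$. With probability one, $\#\Pi^\alpha_n(s)/c_n\to s$ for all $s>0$ simultaneously.

{\rm(iii)} Two partitions as in {\rm(i)}, with the same $\alpha$ and with times $\sigma$ and $\sigma'$, can be coupled so that the second refines the first if and only if $\sigma'$ is stochastically at least as large as $\sigma$.
\end{corollary}

\begin{proof}
Part (i) combines the result just quoted with Theorem \ref{main}. For fixed $s$ the limit in (ii) is known; see \cite[Proposition 13]{pk} and \cite{gp}. It extends from rational $s$ to all $s$ because $\#\Pi^\alpha_n(s)$ is non-decreasing in $s$. In (iii), necessity follows from (ii). For sufficiency, realize $\sigma\le\sigma'$ independently of $\Pi^\alpha$, and observe the process at both times.
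\end{proof}

\subsection{Ewens partitions}

For $\rho=\rho_0$ the ratio $R(m,z)=e^z$ does not depend on $m$, so the kernel in \eqref{volt} vanishes. Also $\PR(M>u)=(1-u)^s$. Thus the Ewens partitions are the states of the process in which, at time $s$, each block of mass $m$ is cut at $z\in(0,m)$ at rate
\[
\frac{m\,dz}{(1-z)^{s+1}}\int_z^1\frac{(1-u)^s}{u^2}\,du .
\]
As a check, the mean rate at which $1$ and $2$ are separated works out to
\[
\frac{2}{s+1}\int_0^1z\int_z^1\frac{(1-u)^s}{u^2}\,du\,dz=\frac1{(s+1)^2},
\]
in agreement with the probability $1/(s+1)$ that they lie in the same block.

\subsection{The Brownian case}

For $\alpha=\hf$ write $\rho(x)=cx^{-3/2}$. Then
\[
\int_0^b\rho(z)\{R(b,z)-R(M,z)\}\,dz=2c\sqrt{1/b-1/M}=Q(1/b-1/M).
\]
By \cite[Section 8.1]{pk}, $1/M-1$ has the same law as $T_s$. So, with $v:=1/b-1$, equation \eqref{volt} for $\phi=\rho$ and $h(m)=1/m$ reads $\ER[T_s;T_s<v]=s\,\ER[Q(v-T_s);T_s<v]$. This is the integrated form of \eqref{conv}. Hence $\phi_s=\rho$ for all $s$, by the uniqueness in Lemma \ref{rates}. A mass $m$ then splits into the unordered pair $\{z,m-z\}$ at rate $c\,m^{5/2}(z(m-z))^{-3/2}dz$. These are the rates of the Aldous-Pitman fragmentation \cite{ap,bertoin}, whose time parameter is $s/\sqrt2$.

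\subsection{Convexity is not enough}

Let $q(x)=\max(0.54-x,0)$, which is convex and decreasing. Here too $f_s$ is positive and continuous and satisfies \eqref{conv}. As $s\to0$, that identity shows that $f_s(t)/s\to\rho(t)$ uniformly on $[0.4,1]$. So the density \eqref{struc} converges uniformly to a multiple of $q(m)\rho(1-m)$, which is carried by $[0.46,0.54]$. Hence, with probability tending to $1$, there are two blocks with masses in this interval. No refinement of such a partition has three blocks of mass greater than $0.3$. But for $s=1$ three such blocks occur with positive probability, by \eqref{mu}. So for this $\rho$ no refining process has the marginals $\PK(s\rho\giv1)$.

\section{Conditioning on the number of blocks}
\label{secfin}

Fix $\alpha<1$, and write $[x]_m:=x(x+1)\cdots(x+m-1)$. Let $G_{n,k}$ be the law on partitions of $[n]$ into $k$ blocks defined by
\[
G_{n,k}(\pi):=\frac1{S_{n,k}}\prod_{A\in\pi}[1-\alpha]_{\#A-1}.
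\]
This is the law of $\Pi_n$ given $\#\Pi_n=k$ for every Gibbs partition of index $\alpha$ \cite{gp}. The normalizing constants are generalized Stirling numbers, with $S_{n,n}=1$, $S_{n,0}=S_{n,n+1}=0$ for $n\ge1$, and
\begin{equation}\label{stir}
S_{n+1,k}=S_{n,k-1}+(n-k\alpha)S_{n,k}.
\end{equation}
Goldschmidt, Martin and Span\`o \cite[Section 4]{gms} proved that
\begin{equation}\label{gms}
S_{n-1,k-1}/S_{n,k}\ \mbox{ is non-decreasing in }k.
\end{equation}
They deduced that the sets of least elements of the blocks can be coupled so as to increase with $k$. The next theorem couples the partitions themselves.

\begin{theorem}\label{finite}
For $-1\le\alpha<1$ and every $n$ there is a Markov chain $(\Pi_{n,k},1\le k\le n)$ such that $\Pi_{n,k}$ has law $G_{n,k}$, and $\Pi_{n,k+1}$ is derived from $\Pi_{n,k}$ by splitting one block in two.
\end{theorem}

The proof reduces the problem recursively to a coupling of the sizes of one marked block, a strategy used for random trees by Luczak and Winkler \cite{lw}. Two lemmas are needed.

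\begin{lemma}\label{sign}
Suppose that
\[
D(m)y(m)=g(m)+\sum_{x=1}^{m-1}K(m,x)y(x)\qquad(1\le m\le N),
\]
where $D(m)>0$ for $m<N$, the left side is $0$ for $m=N$, and $K(m,x)$ is non-negative and non-increasing in $m>x$. Suppose also that $g(b)<0$ implies $g(m)\le g(b)$ for all $m>b$. Then $y(m)\ge0$ for all $m<N$.
\end{lemma}

\begin{proof}
Otherwise, let $b<N$ be the first index with $y(b)<0$. Then $g(b)<0$, so
\[
g(m)+\sum_{x<b}K(m,x)y(x)\le D(b)y(b)<0\qquad(m\ge b).
\]
By induction on $m$, the right side of the equation is negative for all $m\ge b$. For $m=N$ this is a contradiction.
\end{proof}

\begin{lemma}\label{unimodal}
For fixed $k\ge1$, the sequence $t_k(n):=S_{n,k}/S_{n,k+1}$, $n>k$, is non-increasing up to some index, possibly infinite, and increasing from there on. For $\alpha\le\hf$ it is non-increasing throughout.
\end{lemma}

\begin{proof}
Let $t_0(n)=0$, and for $1\le k<n$ put
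\[
e_k(n):=t_k(n)-t_{k-1}(n)-\alpha,\qquad\theta_k(n):=\frac{t_k(n)}{t_k(n)+n-(k+1)\alpha}\in(0,1).
\]
For $k\ge n$ put $e_k(n):=k-(k+1)\alpha$. The recursion \eqref{stir} gives
\begin{equation}\label{tstep}
t_k(n+1)=t_k(n)-\theta_k(n)e_k(n)\qquad(1\le k<n),
\end{equation}
and $t_n(n+1)=t_{n-1}(n)+n(1-\alpha)$. So, with the argument $n$ omitted on the right and $\theta_0e_0:=0$,
\[
e_k(n+1)=\begin{cases}(1-\theta_k)e_k+\theta_{k-1}e_{k-1}&(k<n)\\ e_k+\theta_{k-1}e_{k-1}&(k=n)\\ e_k&(k>n).\end{cases}
\]
The sequence $e_k(1)$ increases to infinity with $k$, so the set of $k$ with $e_k(1)<0$ has the form $\{1,\ldots,j\}$. If this holds for row $n$, the display shows that the corresponding set for row $n+1$ is $\{1,\ldots,j\}$ or $\{1,\ldots,j+1\}$, and is empty if $j=0$. Thus once $e_k(n)$ is negative it stays negative as $n$ increases. It is never negative if $e_1(1)=1-2\alpha\ge0$. Now apply \eqref{tstep}.
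\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
It is enough to couple the block sizes under $G_{n,k+1}$ and $G_{n,k}$ so that the latter arise by merging two of the former. A uniform random labelling then couples the set partitions, and these couplings can be joined into a Markov chain. The proof is by induction on $k$, for all $n>k$ at once. The case $k=1$ is trivial, so let $k\ge2$.

Put $p(m):=[1-\alpha]_{m-1}/m!$ and $u(m):=(m-\alpha)p(m)=[1-\alpha]_m/m!$, with $u(0):=1$. Under $G_{n,k}$, the sizes in uniform random order equal $(x_1,\ldots,x_k)$ with probability $n!\prod_ip(x_i)/(k!\,S_{n,k})$. Mark one block, chosen with probability proportional to its size minus $\alpha$. These weights have the non-random sum $n-k\alpha$. So the marked block has size $m$ with probability
\[
\nu_k(m):=\frac{n!\,u(m)\,S_{n-m,k-1}}{(n-m)!\,(n-k\alpha)\,S_{n,k}}\qquad(1\le m\le N:=n-k+1),
\]
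and given $m$ the other sizes are governed by $G_{n-m,k-1}$.

Start from $G_{n,k+1}$ with a block marked in this way, of size $x$. With a probability $a(x)$ to be determined, merge the marked block with one of the $k$ others. That block is chosen with probability proportional to its size minus $\alpha$ if $\alpha\ge0$, and uniformly if $\alpha<0$. With probability $1-a(x)$, leave the marked block alone, and use the inductive hypothesis to merge two of the others. In both cases, given the final size $m$ of the marked block, the other sizes are governed by $G_{n-m,k-1}$. So it suffices to choose $a$ so that the final size has law $\nu_k$. The condition is
\begin{equation}\label{flux}
\nu_k(m)=\nu_{k+1}(m)(1-a(m))+\sum_{x<m}\nu_{k+1}(x)\,a(x)\,
\frac{(n-x)!\,v(m-x)\,S_{n-m,k-1}}{(n-m)!\,d(x)\,S_{n-x,k}},
\end{equation}
where $v:=u$ and $d(x):=n-x-k\alpha$ if $\alpha\ge0$, while $v:=p$ and $d(x):=k$ if $\alpha<0$. The equations for $m<N$ determine real numbers $a(1),\ldots,a(N-1)$ successively. The equation for $m=N$, in which $\nu_{k+1}(N)=0$, then holds because both sides sum to $1$ over $m$. It remains to prove that $0\le a\le1$.

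After cancellation, \eqref{flux} becomes
\begin{equation}\label{flux2}
\kappa=D(m)(1-a(m))+\sum_{x<m}K(m,x)a(x)\qquad(1\le m\le N),
\end{equation}
where
\[
\kappa:=\frac{(n-(k+1)\alpha)S_{n,k+1}}{(n-k\alpha)S_{n,k}},\qquad
D(m):=\frac{S_{n-m,k}}{S_{n-m,k-1}},\qquad
K(m,x):=\frac{u(x)\,v(m-x)}{u(m)\,d(x)} .
\]
The sequence $u$ is log-convex for $\alpha\ge0$, and $p$ is log-convex for $\alpha\ge-1$. Since $u(m)=(m-\alpha)p(m)$, in both cases $K(m,x)$ is non-increasing in $m$.

\emph{The bound $a\ge0$.} By \eqref{flux2}, $y=a$ satisfies the equation of Lemma \ref{sign} with $g=D-\kappa$. Here $D(m)=1/t_{k-1}(n-m)$ for $m<N$, and $D(N)=0$. If $\alpha\le\hf$, then $D$ is non-increasing by Lemma \ref{unimodal}. If $\alpha>\hf$, that lemma shows that $D$ is non-increasing after an initial stretch of increase, and \eqref{gms} gives $D(1)\ge S_{n,k+1}/S_{n,k}\ge\kappa$. So $D$ is non-increasing from any $b$ with $D(b)<\kappa$. In both cases Lemma \ref{sign} applies.

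\emph{The bound $a\le1$.} Likewise $y=1-a$ satisfies the equation with $g=\kappa-\ell$, where $\ell(m):=\sum_{x=1}^{m-1}K(m,x)$. So it suffices to show that $\ell$ is non-decreasing. If $\alpha=-\beta<0$, then $u$ and $p$ have generating functions $(1-z)^{-1-\beta}$ and $((1-z)^{-\beta}-1)/\beta$. Hence
\[
k\,\ell(m)=\frac1\beta\left(\frac{[1+2\beta]_m}{[1+\beta]_m}-1\right)-\frac1{m+\beta},
\]
which increases with $m$. If $\alpha\ge0$, then $1/d(x)$ is positive and increasing for $1\le x<N$. So $\ell$ is a non-negative linear combination of the functions $\ell_j(m):=\sum_{x=j}^{m-1}u(x)u(m-x)/u(m)$ for $j\ge1$. Let $Y_m$ be the number of red balls drawn in $m$ draws from a P\'olya urn with two colours, each of initial weight $1-\alpha$. Then $\ell_j(m)=0$ for $m\le j$, and
\[
\ell_j(m)=\frac{[2-2\alpha]_m}{[1-\alpha]_m}\,\PR(Y_m\ge j)-1\qquad(m\ge j).
\]
Both factors are non-decreasing in $m$, which completes the proof.
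\end{proof}

\end{document}
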